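\documentclass[oneside,english]{amsart}
\usepackage{geometry,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Es}{E_{\star}}
\newcommand{\EsN}{E_{\star,N}}
\newcommand{\inj}[1]{\|#1\|_{\rm inj}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\vrad}{\operatorname{vrad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{TAP approach for tensor recovery: the phase transition of nuclear norm minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the number of Gaussian measurements at which nuclear norm minimization starts to recover a tensor of order $p\geq3$ and rank $r$. If $N$ is the sum of the dimensions and the factors are incoherent, the threshold is $(1+\Es^{2})rN$, where $\Es$ is the ground state energy of a pure multi-species spherical spin glass. This covers all orthogonally decomposable tensors, and tensors with random factors and $r=O(N)$. For $n\times n\times n$ tensors the threshold is about $11.24\,rn$. The proof builds an optimal dual certificate from a TAP inequality. We also obtain sharp asymptotics for the nuclear norm of a Gaussian tensor and for the volume of the set of nonnegative polynomials.
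\end{abstract}

\maketitle

\section{Introduction}

A sparse vector or a low-rank matrix can be recovered from few random linear measurements by minimizing a suitable norm. In both cases the probability of success jumps from $0$ to $1$ at an explicitly known number of measurements \cite{DT,OH,ALMT}. For low-rank tensors the corresponding norm is the nuclear norm \cite{CRPW,YZ}. The standard computation of the threshold stops here, because it needs the distance from a Gaussian tensor to the subdifferential of the norm, and tensors have no singular value decomposition. In this paper we compute the threshold by viewing the subdifferential as a set of spin glass Hamiltonians with prescribed ground states.

Fix $p\geq3$. Consider dimensions $N_{1},\ldots,N_{p}$ with sum $N$ and product $D$, such that $N_{s}/N\to\lambda(s)\in(0,1)$ as $N\to\infty$. Let $S_{N}$ be the product of the unit spheres of the spaces $\R^{N_{s}}$. For $X\in\R^{N_{1}}\otimes\cdots\otimes\R^{N_{p}}$ and $x=(x_{1},\ldots,x_{p})$, write
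\[
x^{\otimes}=x_{1}\otimes\cdots\otimes x_{p},\qquad X(x)=\langle X,x^{\otimes}\rangle.
\]
Euclidean norms, also of tensors, are denoted by $|\cdot|$. The \emph{injective norm} is $\inj X=\max_{x\in S_{N}}X(x)$. Its dual is the \emph{nuclear norm} $\nuc\cdot$, whose unit ball is the convex hull of $\{x^{\otimes}:x\in S_{N}\}$.

The unknown tensor is
\[
T=\sum_{i=1}^{r}c_{i}a_{i}^{\otimes},\qquad c_{i}>0,\quad a_{i}=(a_{i,1},\ldots,a_{i,p})\in S_{N},
\]
where $r\geq1$ may depend on $N$. Given independent tensors $M_{1},\ldots,M_{m}$ with i.i.d. standard normal entries, we consider the program
\begin{equation}
\text{minimize }\nuc X\quad\text{subject to}\quad\langle M_{j},X\rangle=\langle M_{j},T\rangle,\quad j\leq m.\label{eq:program}
\end{equation}
It \emph{succeeds} if $T$ is its unique solution.

Let $A_{s}$ be the matrix with columns $a_{1,s},\ldots,a_{r,s}$, and let $H_{s}$ be the $r\times r$ matrix with entries $\prod_{t\neq s}\langle a_{i,t},a_{j,t}\rangle$. We call the factors \emph{incoherent} if, for a constant $K\geq1$, some $\gamma=\gamma_{N}$ with $r\gamma^{4}\to0$, and all $s$,
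\begin{equation}
\op{A_{s}}\leq K,\qquad\max_{i\neq j}|\langle a_{i,s},a_{j,s}\rangle|\leq\gamma,\qquad\op{H_{s}-I}\leq\gamma.\label{eq:incoh}
\end{equation}
The first condition implies that $r\leq K^{2}N$. Orthonormal factors are incoherent for every $r\leq\min_{s}N_{s}$. Independent uniform factors are incoherent with high probability whenever $r=O(N)$, so the rank may exceed the dimensions.\footnote{One can take $\gamma=N^{-1/3}$. The first two conditions are standard. For the third, \cite[Theorem 5.62]{Ver} gives $\E\op{H_{s}-I}\leq C\big(\log r\cdot\E\max_{i}\sum_{j\neq i}(H_{s})_{ij}^{2}\big)^{1/2}$, which is $O(N^{-1/2}\log^{3/2}N)$.}

Let $G$ be a tensor with i.i.d. standard normal entries. The field $\sqrt{N}G(x)$ is the pure multi-species spherical Hamiltonian with mixture $\xi(q)=\prod_{s}q(s)$, and its ground state energy is
\[
\EsN:=N^{-1/2}\,\E\inj G.
\]
Subag \cite[Theorem 1]{TAP2} computed the limit $\Es$ of $\EsN$ from the TAP representation. He assumed that certain free energies converge, and Chen and Mourrat \cite{CM} have since proved this convergence. To state his formula, set
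\[
V(q)=-\sum_{s}\lambda(s)\log(1-q(s)),\qquad U(q)=1+\sum_{s}\frac{1-q(s)}{q(s)}.
\]
The equations $\lambda(s)q(s)^{2}/(1-q(s))=V(q)/U(q)$, $s\leq p$, have a unique solution $q_{c}\in(0,1)^{p}$, and
\begin{equation}
\Es=\sqrt{U(q_{c})V(q_{c})}.\label{eq:Es}
\end{equation}

For a convex body $B$, let $\vrad(B)$ be the radius of a Euclidean ball with the same volume. We can now state our results.

\begin{thm}[Nuclear norm of a Gaussian tensor]\label{thm:nuc}
For $p\geq3$, in probability and in mean,
\[
\frac{\sqrt{N}}{D}\nuc G\longrightarrow\frac{1}{\Es}.
\]
The unit balls of $\inj\cdot$ and $\nuc\cdot$ satisfy
\[
\vrad(B_{\rm inj})=\frac{1+o(1)}{\Es}\sqrt{\frac{D}{N}},\qquad\vrad(B_{*})=(\Es+o(1))\sqrt{\frac{N}{D}}.
\]
\end{thm}

\begin{thm}[Phase transition]\label{thm:main}
Let $p\geq3$ and assume that the factors of $T$ are incoherent. For any $\eps>0$, as $N\to\infty$:
\begin{enumerate}
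\item If $m\geq(1+\eps)(1+\Es^{2})rN$, then \eqref{eq:program} succeeds with probability tending to $1$.
\item If $m\leq(1-\eps)(1+\Es^{2})rN$, then \eqref{eq:program} succeeds with probability tending to $0$.
\end{enumerate}
\end{thm}

\begin{rem*}
We prove both theorems with $\EsN$ in place of $\Es$. The results of \cite{TAP2,CM} enter only to identify the limit \eqref{eq:Es}. For $n\times n\times n$ tensors, $q_{c}(s)\approx0.645$ and $\Es\approx1.657$, so the threshold is about $11.24\,rn$.
\end{rem*}

The tensor $T$ has about $rN$ parameters. The convex relaxation therefore costs a factor $1+\Es^{2}$, whatever the rank. For $n\times n$ matrices the factor is $3$ when $r\ll n$, but it changes with $r/n$ \cite{OH,ALMT}. Theorem \ref{thm:main} does not cover ranks $r\gg N$ or coherent factors. It also says nothing about running time, since computing the nuclear norm is NP-hard \cite{FL}.

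In the Appendix we apply the proof of Theorem \ref{thm:nuc} to symmetric tensors. Blekherman \cite{Ble} determined, up to factors depending on the degree, the volume radius of the base of the cone of nonnegative forms. We find the exact constant.

The phase transition for $\ell_{1}$ minimization is due to Donoho and Tanner \cite{DT}. For matrices see Oymak and Hassibi \cite{OH}. Chandrasekaran, Recht, Parrilo and Willsky \cite{CRPW} bounded the number of measurements for a general atomic norm by a Gaussian width. Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} proved that there is always a transition, located at the statistical dimension of the descent cone. Our task is to evaluate that quantity. The form of our certificate is the one used for matrices in \cite{CRPW,CR}.

For tensors, Mu, Huang, Wright and Goldfarb \cite{MHWG} studied relaxations based on matrix unfoldings, which need far more than $rN$ measurements. Yuan and Zhang \cite{YZ} described part of the subdifferential of the nuclear norm and obtained sufficient conditions for tensor completion. Li, Prater, Shen and Tang \cite{LPST} and Kivva and Potechin \cite{KP} built dual certificates which show that incoherent or random decompositions attain the nuclear norm. These works do not give sharp constants. To our knowledge, the threshold of \eqref{eq:program} was not known for any $p\geq3$, even for $r=1$. On the injective norm of Gaussian tensors see, besides \cite{TAP2}, the works \cite{ABC,DM,BS}. For their nuclear norm we know of no earlier result beyond the order of magnitude $D/\sqrt{N}$.

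Section \ref{sec:TAP} explains how the TAP approach enters and states the inequality that we need, Proposition \ref{prop:TAP}. It is proved in Section \ref{sec:pfTAP}. Sections \ref{sec:pf1} and \ref{sec:pf2} contain the proofs of Theorems \ref{thm:nuc} and \ref{thm:main}. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

\section{\label{sec:TAP}The generalized TAP approach}

The approach of Thouless, Anderson and Palmer \cite{TAP} splits the free energy into the energy of a center and the contribution of the configurations around it. Subag \cite{Land,TAP1} turned this into a lower bound which holds at every overlap $q$, and identified the overlaps where it is an equality. For pure models, homogeneity makes the energy of the best center equal to $\sqrt{\xi(q)}\Es$. In \cite{TAP2} he combined this with derivatives of the bound at its points of equality to solve the pure models. We use the same three ingredients: the bound at all overlaps, homogeneity, and an expansion at a point of equality.

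For $a\in S_{N}$ and $q\in[0,1]^{p}$, the \emph{band} around $a$ consists of the points
\[
x_{s}=\sqrt{q(s)}\,a_{s}+\sqrt{1-q(s)}\,y_{s},\qquad|y_{s}|=1,\quad y_{s}\perp a_{s}.
\]
By multilinearity,
\begin{equation}
G(x)=\sqrt{\xi(q)}\,G(a)+L_{a}(y)+Y_{a}(y),\label{eq:band}
\end{equation}
where $L_{a}$ collects the terms with exactly one factor $y_{s}$, and $Y_{a}$ the terms with at least two. For fixed $a$ the three summands are independent. Write $R(s)=\langle y_{s},y_{s}'\rangle$ for the overlap of two points $y,y'$. The external field $L_{a}$ has covariance $\sum_{s}b_{q}(s)^{2}R(s)$ and $Y_{a}$ has covariance $\xi_{q}(R)$, where
\[
b_{q}(s)^{2}=(1-q(s))\prod_{t\neq s}q(t),\qquad\xi_{q}(R)=\sum_{\substack{B\subset\{1,\ldots,p\}\\ |B|\geq2}}\ \prod_{s\in B}(1-q(s))R(s)\prod_{t\notin B}q(t).
\]
This $\xi_{q}$ is the band mixture of \cite{TAP2}.

For $h\in[0,\infty)^{p}$, consider the centered Gaussian field with covariance $\xi_{q}(R)+\sum_{s}h(s)^{2}R(s)$ on the product of the unit spheres of the spaces $\R^{N_{s}-1}$. Let $\sqrt{N}E_{N}(q,h)$ be its expected maximum. As a function of the signed amplitude $h(s)$, this is convex and even. Hence it is nondecreasing on $[0,\infty)$.

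At zero temperature the TAP bound reads
\begin{equation}
\sqrt{\xi(q)}\EsN+E_{N}(q,0)\leq\EsN+o(1).\label{eq:TAP0}
\end{equation}
Here is its meaning for recovery. Suppose that $T=a^{\otimes}$. A dual certificate is a tensor whose maximum over $S_{N}$ is attained at $a$, and the threshold is the mean squared distance from $G$ to the cone of such tensors. Modify $G$ by removing its gradient at $a$, at a squared cost of about $N$, and raising its value at $a$ to $\EsN\sqrt{N}$, at a squared cost of about $\EsN^{2}N$. The left side of \eqref{eq:TAP0} is the normalized maximum of the modified tensor on a band. So \eqref{eq:TAP0} says that $a$ has become an approximate global maximizer. Equality holds at $q\equiv1$, and expanding there controls the Hessian at $a$. Theorem \ref{thm:nuc} will show that a lower height is much more expensive.

When $r>1$, a band may lie around a mixture of several $a_{i}$. Its center is then lower than the maximum, but part of the external field survives. We need the following extension of \eqref{eq:TAP0}, which is the case $\kappa=1$.

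\begin{prop}\label{prop:TAP}
For any $q\in[0,1]^{p}$ and $\kappa\in[0,1]$,
\[
\kappa\sqrt{\xi(q)}\,\EsN+E_{N}\big(q,\sqrt{1-\kappa^{2}}\,b_{q}\big)\leq\EsN+o(1).
\]
\end{prop}

\section{\label{sec:pfTAP}The TAP inequality with a field: Proof of Proposition \ref{prop:TAP}}

We use two lemmas, which share the following setting. The variable $y$ ranges over a product of a fixed number of unit spheres, with dimensions of order $N$. Let $\zeta$ be a polynomial in the overlaps with nonnegative coefficients, such that $\zeta(1)\leq1$ and all its monomials have degree at least $d\geq2$. Let $\phi$ be the map to a Euclidean space formed by the corresponding tensor products, so that $\langle\phi(y),\phi(y')\rangle=\zeta(R)$. Let $Z$ be a standard Gaussian vector in that space. Let $\Upsilon$ be an independent centered Gaussian field whose covariance is a fixed polynomial in $R$ with nonnegative coefficients. It may have linear terms, or be zero. Set
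\[
f_{z}(y)=\langle z,\phi(y)\rangle+\Upsilon(y).
\]

For $\beta>0$, let $\langle\cdot\rangle_{z}$ be the average under the Gibbs measure with density proportional to $\exp(\beta\sqrt{N}f_{z})$. By the usual net argument, the supremum of $|f_{Z}|$ and the Lipschitz constant $\ell$ of $f_{Z}$ have mean $O(\sqrt{N})$. Since relative entropy is nonnegative, $\beta\sqrt{N}\langle f_{Z}\rangle_{Z}\geq\log\int e^{\beta\sqrt{N}f_{Z}}dy$, with $dy$ the uniform probability measure. Restricting the integral to an $\eta$-neighborhood of a maximizer gives $\langle f_{Z}\rangle_{Z}\geq\max f_{Z}-\ell\eta-C\beta^{-1}\sqrt{N}\log(2/\eta)$. Thus
\begin{equation}
\E\langle f_{Z}\rangle_{Z}\geq\E\max_{y}f_{Z}(y)-\eps_{\beta}\sqrt{N},\qquad\lim_{\beta\to\infty}\eps_{\beta}=0.\label{eq:energy}
\end{equation}

Define $v(z)=\E_{\Upsilon}\langle\phi(y)\rangle_{z}$, and let $v=\sum_{l\geq0}v_{l}$ be its Hermite expansion. For $\rho\in(0,1)$ and an independent copy $Z'$ of $Z$, the Ornstein--Uhlenbeck operator acts by
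\[
T_{\rho}v(z)=\E\,v\big(\rho z+\sqrt{1-\rho^{2}}Z'\big)=\sum_{l\geq0}\rho^{l}v_{l}(z).
\]
The first lemma is a form of disorder chaos. Its spectral formulation follows Chatterjee \cite{Cha}, and its proof resembles the low-degree computations in \cite{KWB}.

\begin{lem}\label{lem:chaos}
For fixed $\beta>0$ and $\rho\in(0,1)$, we have $\E|T_{\rho}v(Z)|^{2}\to0$. If $d\geq3$, then also
\[
\E|T_{\rho}v(Z)-v_{0}-\rho v_{1}(Z)|^{2}=o(N^{1-d}).
\]
\end{lem}

The second lemma plays the role of the uniform concentration over centers in \cite{Land,TAP1}; see also \cite{HS}. Unlike there, an independent external field is allowed.

\begin{lem}\label{lem:tail}
Let $\Psi(z)=\E_{\Upsilon}\max_{y}f_{z}(y)$. For any $\eps,L>0$ and all large $N$,
\[
\PP\big(\Psi(Z)\leq\E\Psi(Z)-\eps\sqrt{N}\big)\leq e^{-LN}.
\]
\end{lem}

We now deduce the proposition. Write $G=\kappa G'+\bar{\kappa}G''$, where $\bar{\kappa}=\sqrt{1-\kappa^{2}}$ and $G',G''$ are independent copies of $G$. Fix $\eta>0$ and an $\eta$-net $\mathcal{N}$ of $S_{N}$ with at most $e^{C(\eta)N}$ points. Let $\hat{a}\in\mathcal{N}$ be a point nearest to a maximizer of $G'$. The gradient of $G'$ on $S_{N}$ vanishes at the maximizer. By multilinearity, the terms of \eqref{eq:band} for $G'$ therefore satisfy
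\[
G'(\hat{a})\geq(1-C\eta)\inj{G'},\qquad\max_{y}|L'_{\hat{a}}(y)|\leq C\eta\inj{G'}.
\]

For each $a\in\mathcal{N}$, identify $a_{s}^{\perp}$ with $\R^{N_{s}-1}$, and take $\zeta=\kappa^{2}\xi_{q}$ and $d=2$. Then $\kappa Y'_{a}(y)=\langle Z_{a},\phi(y)\rangle$ for a standard Gaussian vector $Z_{a}$ which is a function of $G'$. The field $\Upsilon=\bar{\kappa}(L''_{a}+Y''_{a})$ is independent of $G'$, and its law does not depend on $a$. Maximizing $G$ over the band around $\hat{a}$ and averaging over $G''$, we get
\begin{equation}
\E\big[\inj G\,\big|\,G'\big]\geq\big(\kappa\sqrt{\xi(q)}-C\eta\big)\inj{G'}+\Psi(Z_{\hat{a}}).\label{eq:cond}
\end{equation}
For fixed $a$, we have $\E\Psi(Z_{a})=\sqrt{N}E_{N}(q,\bar{\kappa}b_{q})$. Apply Lemma \ref{lem:tail} with $L>C(\eta)$ and take a union bound over $\mathcal{N}$. With probability tending to $1$,
\[
\Psi(Z_{\hat{a}})\geq\sqrt{N}\big(E_{N}(q,\bar{\kappa}b_{q})-\eps\big).
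\]
Also $\Psi\geq0$ everywhere, because $f_{z}$ has zero average over $y$. The proposition follows by taking expectations in \eqref{eq:cond} and letting $\eps,\eta\to0$.\qed

\subsection{Proof of Lemma \ref{lem:chaos}}

Gaussian integration by parts gives $\E|v_{l}(Z)|^{2}=|\E\nabla^{l}v(Z)|^{2}/l!$. The derivative $\nabla^{l}\langle\phi\rangle_{z}$ equals $(\beta\sqrt{N})^{l}$ times the cumulant tensor of order $l+1$ of $\phi(y)$. Expand this cumulant over the partitions of $\{0,\ldots,l\}$. There are at most $(l+1)^{l+1}$ terms, each with a coefficient of absolute value at most $l!$. After taking the expectation, each term has the form
\[
M=\E\big\langle\phi(y^{j_{0}})\otimes\cdots\otimes\phi(y^{j_{l}})\big\rangle_{Z},
\]
where $y^{1},y^{2},\ldots$ are independent samples from the Gibbs measure and indices may repeat.

Let $(\tilde{y}^{j})$ be an independent copy of the sequence $(y^{j})$, built from independent disorder. The law of $f_{Z}$ is invariant under rotations of each sphere. Hence $y^{j}$ and $\tilde{y}^{j}$ are independent and uniform for each $j$. By H\"{o}lder's inequality,
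\[
|M|^{2}=\E\prod_{k=0}^{l}\zeta\big(R(y^{j_{k}},\tilde{y}^{j_{k}})\big)\leq\E|\zeta(R)|^{l+1},
\]
where $R$ on the right is the overlap of two independent uniform points. Since $|\zeta(R)|\leq\max_{s}|R(s)|^{d}$ and $\E|R(s)|^{k}\leq(Ck/N)^{k/2}$, we obtain
\begin{equation}
\E|v_{l}(Z)|^{2}\leq\big(C(l+1)\big)^{C(l+1)}N^{l-d(l+1)/2}\qquad\text{for all }l\geq0.\label{eq:vl}
\end{equation}

Since $|v|\leq1$, the terms with $l>k$ contribute at most $\rho^{2k}$ to $\E|T_{\rho}v(Z)|^{2}$. For fixed $k$ the other terms contribute $O(1/N)$ by \eqref{eq:vl}. This proves the first claim.

For $d\geq3$, take $k=\lfloor\log^{2}N\rfloor$, so that $\rho^{2k}$ is smaller than any power of $N$. The sum of \eqref{eq:vl} over $2\leq l\leq k$ is at most
\[
N^{-d/2}\sum_{l\geq2}\big(N^{1-d/2}\log^{C}N\big)^{l}=O\big(N^{2-3d/2}\log^{2C}N\big)=o(N^{1-d}).\qed
\]

\subsection{Proof of Lemma \ref{lem:tail}}

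Assume that $\eps<1/4$, and put $u(z)=\E_{\Upsilon}\langle\Upsilon(y)\rangle_{z}$. A maximum dominates any average, so $\Psi(z')\geq\langle z',v(z)\rangle+u(z)$ for all $z,z'$. Applying $T_{\rho}$ in the variable $z$,
\begin{equation}
\Psi(z')\geq\psi_{z}(z'):=\langle z',T_{\rho}v(z)\rangle+T_{\rho}u(z).\label{eq:minorant}
\end{equation}
We have $\E\psi_{Z}(Z)=\rho\,\E\langle Z,v(Z)\rangle+\E u(Z)$. By \eqref{eq:energy}, we may fix $\beta$ large and $\rho$ close to $1$ so that $\E\psi_{Z}(Z)\geq\E\Psi(Z)-\eps^{2}\sqrt{N}$.

The variable $\Psi(Z)-\psi_{Z}(Z)$ is nonnegative, so it exceeds $\eps\sqrt{N}$ with probability at most $\eps$. The function $\Psi$ is $1$-Lipschitz, so $\Psi(Z)\geq\E\Psi(Z)-\eps\sqrt{N}$ with probability tending to $1$. By Lemma \ref{lem:chaos}, there is then a sequence $\delta_{N}\to0$ such that the set
\[
\mathcal{A}=\big\{z:\ |T_{\rho}v(z)|\leq\delta_{N},\ \ \psi_{z}(z)\geq\E\Psi(Z)-2\eps\sqrt{N}\big\}
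\]
has Gaussian measure at least $1/2$ for large $N$.

If $z\in\mathcal{A}$ and $|z'-z|\leq\sqrt{2LN}$, then \eqref{eq:minorant} gives $\Psi(z')>\E\Psi(Z)-3\eps\sqrt{N}$ for large $N$. By Gaussian isoperimetry, the points $z'$ for which no such $z$ exists have measure at most $e^{-LN}$. As $\eps$ is arbitrary, the lemma follows. (This use of affine minorants goes back to Talagrand \cite[Section 2.2]{Tal}.)\qed

\section{\label{sec:pf1}Proof of Theorem \ref{thm:nuc}}

Write $t_{0}=\E\inj G=\EsN\sqrt{N}$, which is of order $\sqrt{N}$. By duality and Gaussian concentration, with probability tending to $1$,
\begin{equation}
\nuc G\geq\frac{|G|^{2}}{\inj G}=(1+o(1))\frac{D}{t_{0}}.\label{eq:nuclow}
\end{equation}

For the upper bound, apply Lemma \ref{lem:chaos} with $\phi(x)=x^{\otimes}$, $Z=G$, $\Upsilon=0$ and $d=p$. The joint law of $(v(G),G)$ is invariant under sign changes and permutations of the coordinates in each mode. Hence $v_{0}=0$ and $v_{1}(G)=\alpha G$ for a scalar $\alpha$. By \eqref{eq:energy},
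\[
\alpha D=\E\langle v(G),G\rangle\geq t_{0}-\eps_{\beta}\sqrt{N}.
\]
The lemma gives $T_{\rho}v(G)=\rho\alpha G+e$, with $\E|e|^{2}=o(N^{1-p})$.

The tensor $T_{\rho}v(G)$ is an average of tensors $x^{\otimes}$, so its nuclear norm is at most $1$. Splitting $e$ into its $D/N_{1}$ fibers in the first mode shows that $\nuc e\leq\sqrt{D/N_{1}}\,|e|$. Thus $\E\nuc e\to0$, and
\[
\E\nuc G\leq\frac{(1+o(1))D}{\rho\,(t_{0}-\eps_{\beta}\sqrt{N})}.
\]
Let $\beta\to\infty$ and $\rho\to1$. Together with \eqref{eq:nuclow}, this proves the first statement.

Let $B$ be the unit ball of a norm $\|\cdot\|$ with dual norm $\|\cdot\|^{\circ}$, and let $\theta=G/|G|$. Polar coordinates with Jensen's inequality, and Urysohn's inequality, give
\begin{equation}
\frac{1}{\E\|\theta\|}\leq\vrad(B)\leq\E\|\theta\|^{\circ}.\label{eq:Ury}
\end{equation}
We have shown that $\E\inj\theta\cdot\E\nuc\theta\to1$. So the two bounds match for both balls.\qed

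\section{\label{sec:pf2}Proof of Theorem \ref{thm:main}}

Let $\partial$ be the subdifferential of the nuclear norm at $T$, and define
\[
\delta=\E\dist\Big(G,\bigcup_{\tau\geq0}\tau\partial\Big)^{2}.
\]
This is the statistical dimension of the descent cone at $T$. We use the following consequence of \cite[Fact 2.8 and Theorem 7.1]{ALMT}. If $\delta\to\infty$, the success probability of \eqref{eq:program} tends to $1$ when $m\geq(1+\eps)\delta$ and to $0$ when $m\leq(1-\eps)\delta$. It is therefore enough to prove that
\begin{equation}
\delta=(1+o(1))\,r(N+t_{0}^{2}).\label{eq:delta}
\end{equation}

Let $\mathcal{T}_{i}$ be the span of the tensors obtained from $a_{i}^{\otimes}$ by replacing one factor with an arbitrary vector. It has dimension $N-p+1$. Let $P_{i}$ and $P$ be the orthogonal projections onto $\mathcal{T}_{i}$ and $\mathcal{T}=\sum_{i}\mathcal{T}_{i}$. Note that $a_{i}$ is a critical point of $X$ on $S_{N}$ with value $\tau$ if and only if $P_{i}X=\tau a_{i}^{\otimes}$. Set $Q=\sum_{i}a_{i}^{\otimes}$ and $\Delta=\sum_{i}P_{i}-P$. The next three lemmas are proved in Sections \ref{sub:lin}--\ref{sub:exact}.

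\begin{lem}\label{lem:lin}
For large $N$, we have $\dim\mathcal{T}=r(N-p+1)$ and $\op\Delta\leq C\gamma$. There is a unique $W\in\mathcal{T}$ with $P_{i}W=a_{i}^{\otimes}$ for all $i$. It satisfies $|W|^{2}=(1+o(1))r$ and $\inj{W-Q}\to0$.
\end{lem}

The certificate is
\[
X_{t}=G-PG+tW.
\]
Every $a_{i}$ is a critical point of $X_{t}$ with value $t$. We say that an event is \emph{very likely} if its probability is at least $1-e^{-cN}$ for large $N$.

\begin{lem}\label{lem:approx}
For any $\eps>0$, it is very likely that $\inj{X_{t_{0}}}\leq t_{0}+\eps\sqrt{N}$.
\end{lem}

\begin{lem}\label{lem:exact}
For any $\eps\in(0,1)$ and $t=t_{0}+\eps\sqrt{N}$, it is very likely that $\inj{X_{t}}=t$.
\end{lem}

By Lemma \ref{lem:exact}, for large $N$ there is a tensor of injective norm $1$ which equals $1$ at every $a_{i}$. Hence $\nuc T=\sum_{i}c_{i}$ and
\[
\partial=\big\{X:\ \inj X=1,\ X(a_{i})=1\text{ for all }i\big\}.
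\]

On the event of Lemma \ref{lem:exact} we have $X_{t}\in t\partial$, and
\[
\E|G-X_{t}|^{2}=\E|PG-tW|^{2}=r(N-p+1)+t^{2}|W|^{2}.
\]
Outside this event we bound the distance by $|G|$, which contributes $o(1)$ to $\delta$. Since $\eps$ is arbitrary, this proves the upper bound in \eqref{eq:delta}.

For the lower bound, fix $\eps>0$. By Theorem \ref{thm:nuc} and Lemma \ref{lem:lin}, with probability tending to $1$,
\[
\big||G|^{2}-D\big|\leq\frac{\eps D}{4},\qquad\nuc G\leq\Big(1+\frac{\eps}{4}\Big)\frac{D}{t_{0}},\qquad|PG|^{2}\geq(1-\eps)rN,\qquad|\langle G,W\rangle|\leq\eps r\sqrt{N}.
\]
Assume these bounds, and let $X\in\tau\partial$. If $\tau\leq(1-\eps)t_{0}$, then
\[
|G-X|\,|G|\geq|G|^{2}-\tau\nuc G\geq\eps D/2.
\]
So $|G-X|^{2}\geq c\eps^{2}D$, which is much larger than $rN$ because $p\geq3$ and $r\leq K^{2}N$.

Suppose instead that $\tau>(1-\eps)t_{0}$. Each $a_{i}$ maximizes $X$, so $P_{i}X=\tau a_{i}^{\otimes}$ for all $i$, and thus $PX=\tau W$. Therefore
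\[
|G-X|^{2}\geq|PG|^{2}-2\tau\langle G,W\rangle+\tau^{2}|W|^{2}\geq(1-C\eps)\,r(N+t_{0}^{2}).
\]
This proves \eqref{eq:delta} and the theorem.\qed

\subsection{\label{sub:lin}Proof of Lemma \ref{lem:lin}}

Any $Z_{i}\in\mathcal{T}_{i}$ is an orthogonal sum $\sum_{s}Z_{i,s}$, where $Z_{i,s}$ is $a_{i}^{\otimes}$ with its $s$-th factor replaced by a vector $u_{i,s}$, and $u_{i,s}\perp a_{i,s}$ for $s\geq2$. Let $U_{s}$ be the matrix with columns $u_{i,s}$, so that $\sum_{s}|U_{s}|^{2}=\sum_{i}|Z_{i}|^{2}$. By \eqref{eq:incoh},
\[
\Big|\sum_{i\neq j}\langle Z_{i,s},Z_{j,s}\rangle\Big|=\big|\langle U_{s}^{T}U_{s},H_{s}-I\rangle\big|\leq\gamma|U_{s}|^{2}.
\]
For $s\neq t$ there is a third mode, which contributes a factor at most $\gamma$. Hence
\[
\Big|\sum_{i\neq j}\langle Z_{i,s},Z_{j,t}\rangle\Big|\leq\gamma\,|U_{s}^{T}A_{s}|\,|A_{t}^{T}U_{t}|\leq\gamma K^{2}|U_{s}||U_{t}|.
\]
So the summation map $\Lambda:\bigoplus_{i}\mathcal{T}_{i}\to\mathcal{T}$ satisfies $\op{\Lambda^{*}\Lambda-I}\leq C\gamma$. In particular it is injective. Since $\Lambda\Lambda^{*}=\sum_{i}P_{i}$, we get $\op\Delta\leq C\gamma$.

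By the injectivity of $\Lambda$, the conditions on $W\in\mathcal{T}$ are equivalent to $W+\Delta W=Q$. This equation has a unique solution. Moreover, $|W|^{2}=(1+O(\gamma))|Q|^{2}=(1+O(\gamma))r$ and
\[
W-Q=-\Delta Q+\Delta^{2}W,\qquad\inj{\Delta^{2}W}\leq|\Delta^{2}W|\leq C\gamma^{2}\sqrt{r}\to0.
\]

To bound $\Delta Q$, we derive an estimate that will also be used later. For a tensor $X$, let $g_{i,s}(X)\in\R^{N_{s}}$ be its contraction with $a_{i,t}$ in all modes $t\neq s$. For $x\in S_{N}$ write $\alpha_{i,s}=\langle a_{i,s},x_{s}\rangle$. Then
\begin{equation}
(P_{i}X)(x)=\sum_{s}\langle g_{i,s}(X),x_{s}\rangle\prod_{t\neq s}\alpha_{i,t}-(p-1)X(a_{i})\prod_{s}\alpha_{i,s}.\label{eq:Pi}
\end{equation}
Suppose that $|\alpha_{i,s}|\leq\eta\leq1$ for all $s$ and all $i$ in a set $J$. Since $\sum_{i}\alpha_{i,s}^{2}\leq K^{2}$ and $p\geq3$,
\begin{equation}
\sum_{i\in J}\prod_{s}|\alpha_{i,s}|\leq\eta K^{2},\qquad\sum_{i\in J}\prod_{t\neq s}\alpha_{i,t}^{2}\leq\eta^{2}K^{2}.\label{eq:small}
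\end{equation}
Given tensors $X^{1},\ldots,X^{r}$, let $\Gamma_{s}$ be the matrix with columns $g_{i,s}(X^{i})$. Then $|X^{i}(a_{i})|\leq\op{\Gamma_{1}}$, and \eqref{eq:Pi} and \eqref{eq:small} give
\begin{equation}
\Big|\sum_{i\in J}(P_{i}X^{i})(x)\Big|\leq2pK^{2}\eta\max_{s}\op{\Gamma_{s}}.\label{eq:sum}
\end{equation}
Now $\Delta Q=\sum_{i}P_{i}X^{i}$ with $X^{i}=Q-a_{i}^{\otimes}$, and for this choice $\Gamma_{s}=A_{s}(H_{s}-I)$. Taking $\eta=1$ yields $\inj{\Delta Q}\leq C\gamma$.\qed

\subsection{\label{sub:approx}Proof of Lemma \ref{lem:approx}}

For $I\subset\{1,\ldots,r\}$, set
\[
X^{I}=G-\sum_{i\in I}P_{i}G+t_{0}\sum_{i\in I}a_{i}^{\otimes}.
\]

\emph{Step 1: a fixed number of orthonormal factors.} Suppose that $I=\{1,\ldots,k\}$ with $k\geq1$ fixed, and that $a_{i,s}$ is the $i$-th standard basis vector. Then $X^{I}$ is obtained from $G$ as follows. For each $i\leq k$, the entry $(i,\ldots,i)$ is set to $t_{0}$, and the entries with exactly $p-1$ indices equal to $i$ are set to $0$. We claim that
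\begin{equation}
\E\inj{X^{I}}\leq t_{0}+o(\sqrt{N}).\label{eq:step1}
\end{equation}

Fix $\alpha_{1},\ldots,\alpha_{p}$ in the unit ball of $\R^{k}$, and put $q(s)=|\alpha_{s}|^{2}$. Consider the slice of $S_{N}$ formed by the points $x_{s}=(\alpha_{s},\sqrt{1-q(s)}\,y_{s})$, with $y_{s}$ a unit vector in $\R^{N_{s}-k}$. On this slice $X^{I}$ is the sum of three terms. The first is the constant $t_{0}\sum_{i}\prod_{s}\alpha_{s}(i)$. The second is a centered variable that does not depend on $y$. The third is a centered Gaussian field with covariance $\xi_{q}(R)+\sum_{s}h(s)^{2}R(s)$, where
\[
h(s)^{2}=(1-q(s))\Big(\prod_{t\neq s}q(t)-\sum_{i\leq k}\prod_{t\neq s}\alpha_{t}(i)^{2}\Big).
\]
Define $\kappa\in[0,1]$ by $|\sum_{i}\prod_{s}\alpha_{s}(i)|=\kappa\sqrt{\xi(q)}$, with $\kappa=0$ if $\xi(q)=0$. By the Cauchy--Schwarz inequality,
\[
\kappa^{2}\prod_{t\neq s}q(t)\leq\sum_{i\leq k}\prod_{t\neq s}\alpha_{t}(i)^{2},\qquad\text{that is,}\qquad h(s)\leq\sqrt{1-\kappa^{2}}\,b_{q}(s).
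\]
The expected maximum of the field increases with $h$ and with the dimensions. So the expected maximum of $X^{I}$ on the slice is at most
\[
\kappa\sqrt{\xi(q)}\,t_{0}+\sqrt{N}E_{N}\big(q,\sqrt{1-\kappa^{2}}\,b_{q}\big).
\]
By Proposition \ref{prop:TAP}, this is at most $t_{0}+o(\sqrt{N})$.

For any $\eta>0$, there are finitely many slices, whose number does not depend on $N$, such that every point of $S_{N}$ is within distance $\eta$ of one of them. The maximum of $X^{I}$ over their union is at least $(1-p\eta)\inj{X^{I}}$. The maximum over each slice is a $1$-Lipschitz function of $G$, so it fluctuates by $O(1)$. This proves \eqref{eq:step1}.

\emph{Step 2: a fixed number of incoherent factors.} Fix $k$ and $\eps>0$, and let $|I|\leq k$. The Gram--Schmidt process moves each $a_{i,s}$, $i\in I$, by at most $C_{k}\gamma$. By \eqref{eq:Pi}, this changes $X^{I}$ by at most $C_{k}\gamma(\inj G+t_{0})$ in injective norm. After orthonormalization, rotation invariance reduces to Step 1. Use Gaussian concentration and a union bound over the at most $(r+1)^{k}$ sets $I$, including $X^{\emptyset}=G$. It is then very likely that
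\begin{equation}
\max_{|I|\leq k}\inj{X^{I}}\leq t_{0}+\eps\sqrt{N}.\label{eq:step2}
\end{equation}

\emph{Step 3: all factors.} Fix $\eta\in(0,1)$. For $x\in S_{N}$ define
\begin{equation}
I(x)=\{i:\ \max_{s}|\alpha_{i,s}|>\eta\},\qquad\text{so that}\qquad|I(x)|\leq k:=\lceil pK^{2}/\eta^{2}\rceil.\label{eq:Ix}
\end{equation}
The matrix $\Gamma_{s}$ with columns $g_{i,s}(G)$ has independent Gaussian rows with covariance $H_{s}$. As $r\leq K^{2}N$, it is very likely that $\op{\Gamma_{s}}\leq C\sqrt{N}$ for all $s$. Apply \eqref{eq:small} and \eqref{eq:sum} with $J$ the complement of $I(x)$. For $\tilde{X}=X^{\{1,\ldots,r\}}$, we get
\[
|\tilde{X}(x)-X^{I(x)}(x)|\leq C\eta\sqrt{N}\qquad\text{for all }x\in S_{N}.
\]
By \eqref{eq:step2}, it is very likely that $\inj{\tilde{X}}\leq t_{0}+(\eps+C\eta)\sqrt{N}$.

Finally, $X_{t_{0}}-\tilde{X}=\Delta G+t_{0}(W-Q)$. The second term has injective norm $o(\sqrt{N})$ by Lemma \ref{lem:lin}. For the first, comparing covariances gives $\E\inj{\Delta G}\leq\op\Delta\,t_{0}=o(\sqrt{N})$, and Gaussian concentration applies. Since $\eps$ and $\eta$ are arbitrary, the lemma follows.\qed

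\subsection{\label{sub:exact}Proof of Lemma \ref{lem:exact}}

We will choose $\theta>0$ small in terms of $\eps$, and then $\eps'\in(0,1)$ small in terms of $\eps$ and $\theta$. By Lemma \ref{lem:approx}, we may assume that
\begin{equation}
\inj{X_{t_{0}}}\leq t_{0}+\eps'\sqrt{N}.\label{eq:assume}
\end{equation}
Since $X_{t}=X_{t_{0}}+\eps\sqrt{N}W$ and $\inj W\leq K^{2}+o(1)$, we also have $\inj{X_{t}}\leq C\sqrt{N}$. It is enough to show that $X_{t}(x)\leq t$ for all $x\in S_{N}$.

\emph{Points close to some $a_{i}$.} Let $u_{s}\perp a_{i,s}$, with $|u|^{2}=\sum_{s}|u_{s}|^{2}\leq1$, and set
\[
\nu(u)=\prod_{s}|a_{i,s}+u_{s}|=1+\tfrac{1}{2}|u|^{2}+O(|u|^{4}).
\]
For a tensor $X$, let $B_{X}(u)$ be the quadratic part of $X(a_{i}+u)$. If $P_{i}X=\tau a_{i}^{\otimes}$, then
\begin{equation}
X(a_{i}+u)=\tau+B_{X}(u)+O(\inj X|u|^{3}).\label{eq:Taylor}
\end{equation}
Apply this to $X_{t_{0}}$ with $|u|=\theta$, and use $X_{t_{0}}(a_{i}+u)\leq\inj{X_{t_{0}}}\nu(u)$ and \eqref{eq:assume}. Since $B_{X}$ is homogeneous, for all $u$ we obtain
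\[
B_{X_{t_{0}}}(u)\leq\Big(\frac{t_{0}}{2}+C(\theta+\eps'\theta^{-2})\sqrt{N}\Big)|u|^{2}.
\]
Every term of $B_{Q}$ contains a factor $\langle a_{j,s},a_{i,s}\rangle$ with $j\neq i$, because $p\geq3$. Hence $|B_{Q}(u)|\leq C\gamma K^{2}|u|^{2}$. By Lemma \ref{lem:lin}, $B_{W}(u)=o(1)|u|^{2}$, uniformly in $i$. Now \eqref{eq:Taylor} for $X_{t}$ gives, for $|u|\leq\theta$,
\[
X_{t}(a_{i}+u)-t\nu(u)\leq\Big(-\frac{\eps}{2}+C(\theta+\eps'\theta^{-2})+o(1)\Big)\sqrt{N}|u|^{2}\leq0
\]
if $\theta$ and then $\eps'$ are small. For small $\theta$, \eqref{eq:Taylor} also gives $X_{t}(a_{i}+u)\geq0$.

Put $\theta'=\theta^{2}/(3p)$. If $|\alpha_{i,s}|\geq1-\theta'$ for all $s$, then up to the signs of its factors $x$ is the normalization of $a_{i}+u$ for some $|u|\leq\theta$. Therefore $|X_{t}(x)|\leq t$ for such $x$.

\emph{All other points.} Here $\prod_{s}|\alpha_{i,s}|\leq1-\theta'$ for every $i$. Take $I(x)$ and $k$ as in \eqref{eq:Ix}. By \eqref{eq:incoh}, $\sum_{i\in I(x)}\alpha_{i,s}^{2}\leq1+k\gamma$. By H\"{o}lder's inequality and \eqref{eq:small},
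\[
Q(x)\leq(1-\theta')^{1-2/p}\sum_{i\in I(x)}\prod_{s}|\alpha_{i,s}|^{2/p}+\eta K^{2}\leq\Big(1-\frac{\theta'}{3}\Big)(1+k\gamma)+\eta K^{2}.
\]
Choosing $\eta$ small and using Lemma \ref{lem:lin}, we get $W(x)\leq1-\theta'/4$ for large $N$. If $\eps'\leq\eps\theta'/4$, then \eqref{eq:assume} gives
\[
X_{t}(x)\leq t_{0}+\eps'\sqrt{N}+\eps\sqrt{N}(1-\theta'/4)\leq t.\qed
\]

\section*{Appendix: nonnegative polynomials}

Let $p\geq4$ be even. Let $\mathcal{P}_{0}$ be the space of forms of degree $p$ in $N$ variables with zero mean on the unit sphere. Give it the $L^{2}$ inner product of the uniform probability measure. The base of the cone of nonnegative forms is a translate of
\[
\mathcal{K}=\{f\in\mathcal{P}_{0}:\ f\geq-1\text{ on the sphere}\}.
\]
Blekherman \cite{Ble} proved that $\vrad(\mathcal{K})$ is of order $N^{-1/2}$. In this appendix $G$ is the Gaussian form with covariance $\langle x,x'\rangle^{p}$, and $E_{0}=\lim N^{-1/2}\E\max_{|x|=1}G(x)$ is the ground state energy of the pure spherical $p$-spin model \cite{ABC}.

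\begin{thm}[Volume of nonnegative forms]
For fixed even $p\geq4$, $\ \sqrt{N}\vrad(\mathcal{K})\to1/E_{0}$.
\end{thm}

Let $\mathcal{H}\subset\mathcal{P}_{0}$ be the space of harmonic forms of degree $p$, and let now $D=\dim\mathcal{H}$. Its codimension is $O(D/N^{2})$. The only rotation-invariant element of $\mathcal{P}_{0}$ is $0$. Hence any invariant log-concave function on an invariant subspace is maximal at $0$. We use this twice.

First, it shows that $\mathcal{K}'=\mathcal{K}\cap\mathcal{H}$ has the largest volume among the sections of $\mathcal{K}$ parallel to $\mathcal{H}$. Also, $\mathcal{K}$ lies between the centered balls of radii $N^{-C}$ and $N^{C}$, since $\|f\|_{\infty}\leq\sqrt{\dim\mathcal{P}_{0}}\,\|f\|_{L^{2}}$, and $\|f\|_{L^{1}}\leq2$ on $\mathcal{K}$. The outer ball bounds the projection of $\mathcal{K}$ onto $\mathcal{H}^{\perp}$. The inner ball shows that $\mathcal{K}$ contains the sum of $(1-1/N)\mathcal{K}'$ and a ball of radius $N^{-C-1}$ in $\mathcal{H}^{\perp}$. Thus $\vol(\mathcal{K})=e^{o(D)}\vol(\mathcal{K}')$, and $\vrad(\mathcal{K})\sim\vrad(\mathcal{K}')$.

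Second, following Milman and Pajor \cite{MP}, fix $L\geq1$ and consider $z\mapsto\vol(\mathcal{K}'\cap(z-L\mathcal{K}'))$. This function is supported on $(1+L)\mathcal{K}'$ and has integral $L^{D}\vol(\mathcal{K}')^{2}$. Hence $\mathcal{K}_{L}=\{f\in\mathcal{H}:-1\leq f\leq L\}$ satisfies
\[
\vrad(\mathcal{K}')\leq(1+1/L)\vrad(\mathcal{K}_{L}).
\]
On $\mathcal{K}_{L}$, Bernstein's inequality along great circles bounds the spherical gradient by $pL$. Since $\int|\nabla f|^{2}=p(p+N-2)\int f^{2}$, we get $\|f\|_{L^{2}}\leq CL/\sqrt{N}$.

Identify forms with symmetric tensors, with norm $|\cdot|$. Let $G_{\mathcal{H}}$ be the orthogonal projection of $G$ onto $\mathcal{H}$, and let $c_{N}=\E G_{\mathcal{H}}(x)^{2}$. Then $c_{N}\to1$, because the normalized Gegenbauer polynomial of degree $p$ converges to $t^{p}$. A net argument gives $\E\|G-G_{\mathcal{H}}\|_{\infty}\leq C\sqrt{N(1-c_{N})}=o(\sqrt{N})$. As $\mathcal{H}$ is irreducible, $|f|^{2}=(D/c_{N})\|f\|_{L^{2}}^{2}$ on $\mathcal{H}$. So it remains to show that the volume radius of $\mathcal{K}'$ with respect to $|\cdot|$ is $(1+o(1))\sqrt{D/N}/E_{0}$.

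The lower bound is the first inequality in \eqref{eq:Ury}, applied to the gauge $f\mapsto\max(-f)$. For the upper bound, use Lemma \ref{lem:chaos} with one sphere, $\phi(x)=x^{\otimes p}$, $\Upsilon=0$ and $d=p$. By Schur's lemma, the projection of $T_{\rho}v(G)$ onto $\mathcal{H}$ is $\rho\alpha G_{\mathcal{H}}+e$, where $\E|e|^{2}=o(N/D)$. By \eqref{eq:energy},
\[
\alpha D=\E\langle v(G),G_{\mathcal{H}}\rangle\geq(E_{0}-\eps_{\beta}-o(1))\sqrt{N}.
\]
For $f\in-\mathcal{K}_{L}$ we have $\langle f,T_{\rho}v(G)\rangle\leq\max f\leq1$ and $|f|\leq CL\sqrt{D/N}$. Therefore
\[
\rho\alpha\,\E\sup_{f\in-\mathcal{K}_{L}}\langle f,G_{\mathcal{H}}\rangle\leq1+o(1).
\]
By Urysohn's inequality, the volume radius of $\mathcal{K}_{L}$ with respect to $|\cdot|$ is at most $(1+o(1))/(\rho\alpha\sqrt{D})$. Letting $\beta\to\infty$, $\rho\to1$ and $L\to\infty$ completes the proof.\qed

\begin{thebibliography}{99}
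\bibitem{ALMT} D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3, 2014.
\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v{C}ern\'{y}. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66, 2013.
\bibitem{BS} E. Bates and Y. Sohn. Balanced multi-species spin glasses. Preprint, 2025.
\bibitem{Ble} G. Blekherman. There are significantly more nonnegative polynomials than sums of squares. \emph{Israel J. Math.} 153, 2006.
\bibitem{CR} E. Cand\`{e}s and B. Recht. Simple bounds for recovering low-complexity models. \emph{Math. Program.} 141, 2013.
\bibitem{CRPW} V. Chandrasekaran, B. Recht, P. A. Parrilo and A. S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{Cha} S. Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.
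\bibitem{CM} H.-B. Chen and J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710, 2026.
\bibitem{DM} S. Dartois and B. McKenna. Injective norm of real and complex random tensors I: from spin glasses to geometric entanglement. arXiv:2404.03627, 2024.
\bibitem{DT} D. L. Donoho and J. Tanner. Counting faces of randomly projected polytopes when the projection radically lowers dimension. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{FL} S. Friedland and L.-H. Lim. Nuclear norm of higher-order tensors. \emph{Math. Comp.} 87, 2018.
\bibitem{HS} B. Huang and M. Sellke. A constructive proof of the spherical Parisi formula. arXiv:2311.15495, 2023.
\bibitem{KP} B. Kivva and A. Potechin. Exact nuclear norm, completion and decomposition for random overcomplete tensors via degree-4 SOS. Preprint, 2020.
\bibitem{KWB} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.
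\bibitem{LPST} Q. Li, A. Prater, L. Shen and G. Tang. A super-resolution framework for tensor decomposition. \emph{Inf. Inference} 11, 2022.
\bibitem{MP} V. D. Milman and A. Pajor. Entropy and asymptotic geometry of non-symmetric convex bodies. \emph{Adv. Math.} 152, 2000.
\bibitem{MHWG} C. Mu, B. Huang, J. Wright and D. Goldfarb. Square deal: lower bounds and improved relaxations for tensor recovery. \emph{ICML}, 2014.
\bibitem{OH} S. Oymak and B. Hassibi. New null space results and recovery thresholds for matrix rank minimization. arXiv:1011.6326, 2010.
\bibitem{Land} E. Subag. Free energy landscapes in spherical spin glasses. \emph{Duke Math. J.} 173, 2024.
\bibitem{TAP1} E. Subag. TAP approach for multi-species spherical spin glasses I: general theory. Preprint, 2021.
\bibitem{TAP2} E. Subag. TAP approach for multi-species spherical spin glasses II: the free energy of the pure models. \emph{Ann. Probab.} 51, 2023.
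\bibitem{Tal} M. Talagrand. \emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.
\bibitem{TAP} D. J. Thouless, P. W. Anderson and R. G. Palmer. Solution of `Solvable model of a spin glass'. \emph{Phil. Mag.} 35, 1977.
\bibitem{Ver} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge Univ. Press, 2012.
\bibitem{YZ} M. Yuan and C.-H. Zhang. On tensor completion via nuclear norm minimization. \emph{Found. Comput. Math.} 16, 2016.
\end{thebibliography}

\end{document}
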